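# Maximal representations of uniform complex hyperbolic lattices: a short proof of rigidity

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Pencils of nilpotent elements of maximal rank. 3. Higgs bundles and the tautological foliation. 4. The Milnor–Wood inequality. 5. Maximal representations.

## 1. Introduction

The subject of this paper is the rigidity of maximal representations of uniform complex hyperbolic lattices. We give a short proof of it that treats all Hermitian target groups at once.

Let $\Gamma$ be a torsion free uniform lattice of $\mathrm{SU}(1,n)$ and let $X=\Gamma\backslash\mathbb H^n_{\mathbb C}$. Write $\omega$ for the Kähler form of holomorphic sectional curvature $-1$, on $\mathbb H^n_{\mathbb C}$ or on $X$.

Let $G_{\mathbb R}$ be a *Hermitian Lie group*: a connected semisimple Lie group, with finite center and no compact factors, whose symmetric space $M=G_{\mathbb R}/K_{\mathbb R}$ carries an invariant complex structure. Let $p$ be the rank of $M$. We scale the invariant Kähler form $\omega_M$ so that the holomorphic sectional curvature has minimum $-1$ on each irreducible factor. On $M$ this curvature then takes its values in $[-1,-1/p]$.

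The *Toledo invariant* of a representation $\rho:\Gamma\to G_{\mathbb R}$ is
$$\tau(\rho)=\frac1{n!}\int_X f^\star\omega_M\wedge\omega^{n-1},$$
where $f:\mathbb H^n_{\mathbb C}\to M$ is any smooth $\rho$-equivariant map. It is a characteristic number, constant under deformations of $\rho$. Burger and Iozzi [BI07] proved the Milnor–Wood inequality $|\tau(\rho)|\le p\,\mathrm{vol}(X)$, and $\rho$ is called *maximal* when equality holds. We prove the following theorem of Koziarz–Maubon [KM17] and Chaput–Maubon [CM17, Theorem A].

**Theorem A.** *Assume that $n\ge2$ and that $\rho:\Gamma\to G_{\mathbb R}$ is maximal. Then there is exactly one $\rho$-equivariant harmonic map $f:\mathbb H^n_{\mathbb C}\to M$, and it is a totally geodesic embedding. It is holomorphic with $f^\star\omega_M=p\,\omega$ when $\tau(\rho)>0$, and antiholomorphic with $f^\star\omega_M=-p\,\omega$ when $\tau(\rho)<0$.*

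The list of possible groups $G_{\mathbb R}$ and the structure of $\rho$ are derived from this statement and Hamlet's classification [Ham13] in [CM17, Corollaries B and C]. We do not repeat that derivation.

**Remark 1.1.** Only the action on $M$ matters, so we assume that $G_{\mathbb R}$ has trivial center. We do not assume that it is simple.

Rank one targets go back to Corlette [Cor88], and classical targets of rank two to [KM08]. Pozzetti [Poz15] studied Zariski dense representations in $\mathrm{SU}(p,q)$ by means of boundary maps. All classical groups were treated in [KM17], and the exceptional ones in [CM17]. The latter paper has an expanded journal version [CM19], of which we have consulted only the abstract; our comparisons refer to [CM17].

The proof in [KM17] and [CM17] constructs leafwise Higgs subsheaves on the projectivized tangent bundle $\mathbb PT_X$ and uses a polystability theorem along the tautological foliation. Their singular loci are controlled with Ratner's theorem. Holomorphicity is then obtained by separate arguments for the different targets, with octonions for $\mathrm E_{6(-14)}$.

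We keep the tautological foliation and replace the rest by two arguments.

* The first (Theorem 4.1) is an integral inequality for a single holomorphic section on $\mathbb PT_X$, the top nonzero "minor" of $\partial f$. It gives the Milnor–Wood inequality with two explicit error terms. One of them measures the divisor of the section, and its vanishing takes the place of Ratner's theorem.
* The second (Proposition 2.3) is a statement about pencils of elements of maximal rank. It gives holomorphicity with no distinction between tube and non tube type, or between classical and exceptional groups.

Several ingredients are borrowed. The use of the foliation is due to [KM17], following a suggestion of Labourie reported in [BI08]. The cominuscule representation, and the reading of the rank from powers of the Higgs field, come from [CM17]. For $n=1$, the use of a generalized determinant appears in [BGR17]. Our estimate of the divisor extends to all targets the slope comparison made for tube type groups in [CM17, §5.1]. The final steps in §5.2 follow familiar lines, see [KM17] and [CM17, §5.3].

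No result of these papers is assumed. Besides textbook Lie theory and complex geometry, we use the theorems of Corlette and Siu–Sampson, the Ahlfors–Schwarz lemma, the flat strip theorem, and a theorem of Borel and Tits. Each is stated where it is needed.

## 2. Pencils of nilpotent elements of maximal rank

### 2.1. Rank of a nilpotent element

Complexify the Cartan decomposition $\mathfrak g_{\mathbb R}=\mathfrak k_{\mathbb R}\oplus\mathfrak u_{\mathbb R}$ to get
$$\mathfrak g=\mathfrak u_-\oplus\mathfrak k\oplus\mathfrak u_+ ,$$
where $\mathfrak u_+$ is the holomorphic tangent space of $M$ at the base point. The subalgebras $\mathfrak u_\pm$ are abelian and are exchanged by the conjugation $x\mapsto\bar x$ with respect to $\mathfrak g_{\mathbb R}$. Let $z$ be the central element of $\mathfrak k$ with $\operatorname{ad}z=\pm1$ on $\mathfrak u_\pm$.

Fix a Cartan subalgebra of $\mathfrak g$ coming from a maximal torus of $K_{\mathbb R}$, and a positive system containing the roots of $\mathfrak u_+$. Let $B$ be the invariant bilinear form for which the long roots of each simple factor have square length $2$. Then $\langle x,y\rangle=B(x,\bar y)$ is a Hermitian product on $\mathfrak u_+$, and
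$$B(A,[y,\bar y])=\langle[A,y],y\rangle\qquad(A\in\mathfrak k,\ y\in\mathfrak u_+).\tag{2.1}$$

We recall Harish-Chandra's construction of strongly orthogonal roots ([Hel01, Ch. VIII, §7], [Wol72]). There are vectors $e_1,\dots,e_p\in\mathfrak u_+$, attached to long roots, with the following properties:

* the $(e_i,h_i,\bar e_i)$, where $h_i=[e_i,\bar e_i]$, are pairwise commuting $\mathfrak{sl}_2$-triples;
* the $e_i+\bar e_i$ span a maximal abelian subspace of $\mathfrak u_{\mathbb R}$.

The $e_i$ are orthonormal, and $B(z,h_i)=1$ by (2.1). After conjugating the family $(e_i)$ by $K_{\mathbb R}$ and reordering it, any $b\in\mathfrak u_+$ can be written
$$b=t_1e_1+\dots+t_re_r,\qquad t_i>0,\quad 0\le r\le p .$$
We put
$$\operatorname{rk}b=r,\qquad h_b=h_1+\dots+h_r,\qquad U_j(b)=\{y\in\mathfrak u_+ : [h_b,y]=jy\}.$$
Lemma 2.2 will show that these depend only on $b$. The $U_j(b)$ are the Peirce spaces of Jordan theory.

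Since $\bar h_b=-h_b$, the operator $\operatorname{ad}h_b$ is self-adjoint on $\mathfrak u_+$ and acts by $-j$ on $\overline{U_j(b)}$. With $b'=\sum_{i\le r}t_i^{-1}\bar e_i$, the triple $(b,h_b,b')$ is an $\mathfrak{sl}_2$-triple. In particular $b\in U_2(b)$.

**Lemma 2.1.** *Let $b\in\mathfrak u_+$.*

*(a) We have $\mathfrak u_+=U_0(b)\oplus U_1(b)\oplus U_2(b)$.*

*(b) The map $(\operatorname{ad}b)^2:\mathfrak u_-\to\mathfrak u_+$ has image $U_2(b)$ and is injective on $\overline{U_2(b)}$.*

*(c) If $\operatorname{rk}b=p$, then $\operatorname{ad}b$ is injective on $\mathfrak u_-$.*

*Proof.* For the triple $(b,h_b,b')$, the space $\mathfrak u_+$ is spanned by highest weight vectors and $\mathfrak u_-$ by lowest weight vectors. Moreover $(\operatorname{ad}b')^3=0$. Statements (a) and (b) follow from the representation theory of $\mathfrak{sl}_2$, which also shows that the kernel of $\operatorname{ad}b$ on $\mathfrak u_-$ is $\overline{U_0(b)}$.

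Assume that $\operatorname{rk}b=p$ and let $y\in U_0(b)$. The operators $\operatorname{ad}h_i$ commute and are nonnegative on $\mathfrak u_+$, so each of them kills $y$. Hence $y$ and $\bar y$ commute with all the $e_i$ and $\bar e_i$. By maximality of the abelian subspace above, $y$ is a combination of the $e_i$. Thus $y\in U_0(b)\cap U_2(b)=0$. ∎

### 2.2. The cominuscule representation and the minors

The weight $\varpi=B(z,\cdot)$ is dominant and integral, because $\varpi(\alpha^\vee)=2\alpha(z)/B(\alpha,\alpha)$ for every root $\alpha$. Let $\mathbb E$ be the irreducible $\mathfrak g$-module of lowest weight $-\varpi$. Give it a Hermitian product invariant under the compact form $\mathfrak k_{\mathbb R}\oplus i\mathfrak u_{\mathbb R}$, and let $v$ be a unit lowest weight vector.

As $\varpi$ vanishes on the coroots of $\mathfrak k$, the line $\mathbb Cv$ is $\mathfrak k$-stable. Therefore $\mathbb E$ is generated from $v$ by $\mathfrak u_+$, and $\mathbb Cv$ is the whole eigenspace of the lowest eigenvalue of $z$. We also have
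$$\langle Av,v\rangle=-B(z,A)\qquad(A\in\mathfrak g),\tag{2.2}$$
since both sides vanish on root vectors and agree on the Cartan subalgebra.

The center of the simply connected group of $\mathfrak g$ acts on $\mathbb E$ by scalars. Hence $\mathbb F=\mathbb E\otimes(\mathbb Cv)^*$ is a unitary representation of $K_{\mathbb R}$. For $0\le r\le p$ define
$$s_r:\mathfrak u_+\to\mathbb F,\qquad s_r(b)=(b^rv)\otimes v^* .$$
This is a $K_{\mathbb R}$-equivariant homogeneous polynomial map of degree $r$. When $\mathfrak u_+$ is a space of rectangular matrices, it records the $r\times r$ minors.

**Lemma 2.2.** *Let $b\in\mathfrak u_+$. Then $s_r(b)\ne0$ if and only if $\operatorname{rk}b\ge r$. If $\operatorname{rk}b=r$, then:*

*(a) $s_r(y)\in\mathbb C\,s_r(b)$ for all $y\in U_2(b)$;*

*(b) $\langle A\,s_r(b),s_r(b)\rangle=B(h_b,A)\,|s_r(b)|^2$ for all $A\in\mathfrak k$.*

*In particular $h_b$ is determined by $s_r(b)$, and it is a continuous function of $b$ on the set of elements of rank $r$.*

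*Proof.* We have $b'v=0$ and $h_bv=-(\operatorname{rk}b)\,v$. So $v$ generates an irreducible $\mathfrak{sl}_2$-module of dimension $\operatorname{rk}b+1$, which gives the first assertion.

Let $\operatorname{rk}b=r$. Put $e=e_1+\dots+e_r$ and $w=\exp\frac\pi2(e-\bar e)$. The element $w$ acts unitarily on $\mathbb E$. It sends $h_b$ to $-h_b$ and fixes $z-\frac12h_b$, so $\operatorname{Ad}(w)z=z-h_b$. Consequently the lowest eigenvalue of $z-h_b$ on $\mathbb E$ is $-B(z,z)$, with eigenspace $\mathbb C\,wv$.

Now $z-h_b$ acts on $v$ by $r-B(z,z)$, and $[z-h_b,y]=-y$ for $y\in U_2(b)$. Hence $y^rv\in\mathbb C\,wv$. This applies in particular to $y=b$, and (a) follows.

By (2.2), $\langle Awv,wv\rangle=-B(z-h_b,A)$. The factor $v^*$ contributes $B(z,A)$, and the sum is $B(h_b,A)$. This proves (b). The last assertion holds because $B$ is nondegenerate on $\mathfrak k$. ∎

### 2.3. Pencils of maximal rank

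The following proposition will give the holomorphicity of the harmonic map.

**Proposition 2.3.** *Let $T$ be a complex vector space of dimension $2$, and let $\beta:T\to\mathfrak u_+$ and $\gamma:T\to\mathfrak u_-$ be linear maps. Assume that for all nonzero $\xi,\eta\in T$:*

1. $[\beta(\xi),\gamma(\eta)]=[\beta(\eta),\gamma(\xi)]$;
2. $\operatorname{rk}\beta(\xi)=p$;
3. $\overline{\gamma(\xi)}\in U_2(\beta(\xi))$.

*Then $\gamma=0$.*

*Proof.* For $\xi\ne0$ write
$$U(\xi)=U_2(\beta(\xi)),\qquad \delta_\xi=\operatorname{ad}\big(2z-h_{\beta(\xi)}\big),$$
and let $I=\bigcap_{\xi\ne0}U(\xi)$. The derivation $\delta_\xi$ depends continuously on $\xi$. On $\mathfrak u_+$ it is self-adjoint with kernel $U(\xi)$, and on $\mathfrak u_-$ its kernel is $\overline{U(\xi)}$.

*Step 1: $\overline{\gamma(T)}\subset I$.* By continuity of $\delta_\xi$ and Lemma 2.1(a), the dimension of $U(\xi)$ is constant. By Lemma 2.1(b), $U(\xi)$ is the image of a linear map depending holomorphically on $\xi$. So the $U(\xi)$ form a holomorphic subbundle of the trivial bundle $\mathfrak u_+$ over $T\setminus\{0\}$.

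By (3), the antilinear map $\xi\mapsto\overline{\gamma(\xi)}$ is a smooth section of this subbundle. Its $\bar\partial$-derivative in the direction $\eta$ is the constant $\overline{\gamma(\eta)}$, which must therefore lie in every $U(\xi)$. In particular, every $\delta_\xi$ kills $\gamma(T)$.

*Step 2: for $y\in I$ and $\xi\ne0$, we have $U_2(\beta(\xi)-y)=U(\xi)$.* By Lemma 2.2(a) and (2),
$$s_p(\beta(\xi)-y)=\chi(\xi)\,s_p(\beta(\xi))$$
for a holomorphic function $\chi$ on $T\setminus\{0\}$. By homogeneity, $s_p(\beta(\xi)-y/t)=\chi(t\xi)\,s_p(\beta(\xi))$, so $\chi$ tends to $1$ at infinity. The theorems of Hartogs and Liouville give $\chi\equiv1$. By Lemma 2.2, $\beta(\xi)-y$ has rank $p$ and $h_{\beta(\xi)-y}=h_{\beta(\xi)}$.

*Step 3.* Fix $b=\beta(\zeta)$ with $\zeta\ne0$. Let $N\subset\mathfrak u_+$ be the span of the vectors $a\,\delta_\xi b$, where $\xi\ne0$ and $a$ is a product, possibly empty, of operators $\delta_\eta$. We claim that
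$$[x,[x',\gamma(T)]]=0\qquad\text{for all }x,x'\in N.\tag{2.3}$$

Apply $\delta_\xi$ to the relation $[b,\gamma(\xi)]=[\beta(\xi),\gamma(\zeta)]$. Since $\delta_\xi$ kills $\beta(\xi)$ and $\gamma(T)$, we get $[\delta_\xi b,\gamma(\xi)]=0$. Each $\delta_\eta$ is a derivation killing $\gamma(\xi)$, so it preserves the centralizer of $\gamma(\xi)$. Hence $a\,\delta_\xi b$ commutes with $\gamma(\xi)$.

Now let $x=a\,\delta_\xi b$ and $x'=a'\delta_{\xi'}b$. As $\mathfrak u_+$ is abelian, we have
$$[x,[x',\gamma(\eta)]]=[x',[x,\gamma(\eta)]].$$
This expression is linear in $\eta$ and vanishes for $\eta=\xi'$ and for $\eta=\xi$. If $\xi$ and $\xi'$ are independent, it vanishes on all of $T$. The case where they are dependent follows by continuity in $\xi'$, with $a$ and $a'$ fixed. This proves (2.3).

*Step 4.* Write $b=x+y$ with $x\in N$ and $y\in N^\perp$. The self-adjoint operator $\delta_\xi$ preserves $N$, hence also $N^\perp$. Therefore
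$$\delta_\xi y=\delta_\xi b-\delta_\xi x\in N^\perp\cap N=0$$
for all $\xi\neq0$, that is, $y\in I$.

By Step 2, $U_2(x)=U(\zeta)$. By Step 1 and Lemma 2.1(b), $(\operatorname{ad}x)^2$ is then injective on $\gamma(T)$. By (2.3) it vanishes on $\gamma(T)$. Hence $\gamma=0$. ∎

## 3. Higgs bundles and the tautological foliation

### 3.1. Harmonic Higgs bundles

For a Hermitian holomorphic bundle, $\Theta$ denotes the curvature of the Chern connection. Our sign convention is that $\Theta=-\partial\bar\partial\log|e|^2$ for a line bundle with local holomorphic frame $e$.

On the homogeneous bundle over $M$ defined by a representation of $K_{\mathbb R}$, the curvature $\Theta(x,y)$ is the action of $-[x,y]$, for $x,y\in\mathfrak u_+\oplus\mathfrak u_-$. In particular, for $b=\sum t_ie_i$,
$$\frac{\langle\Theta(b,\bar b)b,b\rangle}{|b|^4}=-2\,\frac{\sum t_i^4}{(\sum t_i^2)^2}\in[-2,-2/p].$$
So $\omega_M$ is a universal constant multiple of the Kähler form of the metric $\langle\,,\rangle$. We measure vectors of $T_X=T^{1,0}X$ with the metric given by the same construction for $\mathrm{SU}(1,n)$. It is related to $\omega$ by the same constant, and it satisfies
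$$\langle\Theta_{T_X}(\xi,\bar\xi)\eta,\eta\rangle=-|\xi|^2|\eta|^2-|\langle\xi,\eta\rangle|^2.\tag{3.1}$$

Let $f$ be a $\rho$-equivariant harmonic map. It pulls back $G_{\mathbb R}\to M$ to a principal $K_{\mathbb R}$-bundle with connection over $X$. We identify the fibers of associated bundles with their model spaces. For $\xi\in T_X$ write
$$df(\xi)=\beta(\xi)+\gamma(\xi),\qquad\beta(\xi)\in\mathfrak u_+,\quad\gamma(\xi)\in\mathfrak u_-,\qquad c(\xi)=\overline{\gamma(\xi)} .$$
The map $f$ is holomorphic exactly when $\gamma=0$.

The theorem of Siu and Sampson ([Siu80], [Sam86]; see [Sim92, §1] for the equivariant case) applies because $X$ is compact Kähler. It states that $\bar\partial\beta=\bar\partial\gamma=0$ and that $[df(\xi),df(\eta)]=0$ for $\xi,\eta\in T_{X,x}$. The last relation reads
$$[\beta(\xi),\gamma(\eta)]=[\beta(\eta),\gamma(\xi)].\tag{3.2}$$
It implies that the pulled back curvature has type $(1,1)$. The associated bundles are thus holomorphic, and $\beta$ is a holomorphic $1$-form with values in the bundle associated with $\mathfrak u_+$. The curvature is the action of
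$$\Theta(\xi,\bar\xi)=-[df(\xi),df(\bar\xi)]=-[\beta(\xi),\overline{\beta(\xi)}]+[c(\xi),\overline{c(\xi)}].\tag{3.3}$$

### 3.2. The tautological foliation

Let $\pi:Y=\mathbb PT_X\to X$ be the bundle of complex tangent lines and $\mathcal O(-1)\subset\pi^\star T_X$ the tautological line bundle. Points of $Y$ will be represented by unit vectors $\xi$. Let $\mu$ be the probability measure on $Y$ induced by the Liouville measure of the unit tangent bundle.

The mean of a Hermitian form over the unit sphere of $\mathbb C^n$ is $1/n$ times its trace. Hence
$$\frac{\tau(\rho)}{\mathrm{vol}(X)}=\int_Y\big(|\beta(\xi)|^2-|c(\xi)|^2\big)\,d\mu.\tag{3.4}$$

A complex geodesic of $X$, that is, an immersed complete totally geodesic complex curve, lifts to $Y$ through its tangent lines. These lifts are the leaves of the *tautological foliation* $\mathcal T$. For a $(1,1)$-form $\alpha$ on $Y$, let $\alpha^{\mathcal T}$ be the function $[\xi]\mapsto\alpha(\hat\xi,\bar{\hat\xi})$, where $\hat\xi$ is the lift of $\xi$ tangent to the leaf through $[\xi]$.

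For a bundle pulled back from $X$, we simply have $\Theta^{\mathcal T}=\Theta(\xi,\bar\xi)$. Along a leaf, $\mathcal O(-1)$ is the tangent bundle of a complex geodesic, so (3.1) gives
$$\Theta^{\mathcal T}_{\mathcal O(1)}=2.\tag{3.5}$$

The only analytic estimate we need is the following form of Bochner's argument.

**Lemma 3.1.** *Let $u$ be a holomorphic section, not identically zero, of a Hermitian holomorphic vector bundle on $Y$. Then*
$$\int_Y\frac{\langle\Theta^{\mathcal T}u,u\rangle}{|u|^2}\,d\mu\ge0 .$$

*Proof.* Let $\varphi$ be a smooth function on $Y$, viewed also as a function on the unit tangent bundle, and let $\mathcal G$ be the generator of the geodesic flow. The geodesics with initial vectors $\nu$ and $J\nu$ lift to orthogonal geodesics of the same leaf. So $(\partial\bar\partial\varphi)^{\mathcal T}$, which is proportional to the leafwise Laplacian of $\varphi$, is a constant multiple of $\mathcal G^2\varphi(\nu)+\mathcal G^2\varphi(J\nu)$. The Liouville measure is invariant under the flow and under $J$. Therefore $\int_Y(\partial\bar\partial\varphi)^{\mathcal T}d\mu=0$.

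Take $\varphi=\log(|u|^2+\varepsilon)$. By the Cauchy–Schwarz inequality,
$$(\partial\bar\partial\varphi)^{\mathcal T}
=\frac{|\nabla_{\hat\xi}u|^2-\langle\Theta^{\mathcal T}u,u\rangle}{|u|^2+\varepsilon}-\frac{|\langle\nabla_{\hat\xi}u,u\rangle|^2}{(|u|^2+\varepsilon)^2}
\ \ge\ -\frac{\langle\Theta^{\mathcal T}u,u\rangle}{|u|^2+\varepsilon}.$$
The right hand side is bounded independently of $\varepsilon$, and the zero set of $u$ has measure zero. Integrate and let $\varepsilon\to0$. ∎

## 4. The Milnor–Wood inequality

### 4.1. Setup

Let $f$ be a $\rho$-equivariant harmonic map. Let $r$ be the maximum of $\operatorname{rk}\beta(\xi)$ over $Y$, and let $F\to X$ be the bundle associated with $\mathbb F$. The map $\xi\mapsto s_r(\beta(\xi))$ is homogeneous of degree $r$, so it defines a holomorphic section
$$s\in H^0\big(Y,\pi^\star F\otimes\mathcal O(r)\big).$$
By Lemma 2.2, $s$ is not identically zero, and its zero set $\Sigma$ is the locus where $\operatorname{rk}\beta(\xi)<r$.

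Let $D$ be the divisorial part of the zeros of $s$, counted with multiplicities; it may be empty. We have $\mathcal O(D)\simeq\mathcal O(k)\otimes\pi^\star L$, where $L$ is a line bundle on $X$ and $k\ge0$ is the degree of $D$ on a general fiber of $\pi$. Thus
$$s=\sigma\cdot s',\tag{4.1}$$
where:

* $\sigma$ is a nonzero element of $H^0(Y,\mathcal O(k)\otimes\pi^\star L)=H^0(X,S^k\Omega^1_X\otimes L)$;
* $s'$ is a holomorphic section of $\pi^\star(F\otimes L^{-1})\otimes\mathcal O(r-k)$ whose zero set has codimension at least $2$.

On $Y\setminus\Sigma$ define
$$q(\xi)=2|c(\xi)|^2-\langle[h_{\beta(\xi)},c(\xi)],c(\xi)\rangle .$$
By Lemmas 2.1(a) and 2.2, $q$ is bounded, continuous and nonnegative. It vanishes exactly where $c(\xi)\in U_2(\beta(\xi))$.

### 4.2. Proof of the inequality

**Theorem 4.1.** *With this notation,*
$$\frac{\tau(\rho)}{\mathrm{vol}(X)}+\frac12\int_Yq\,d\mu+\frac{n-1}{2n}\,k\ \le\ r .$$

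*Proof.* Choose a Hermitian metric on $L$ and put $\ell=\int_Y\Theta_L(\xi,\bar\xi)\,d\mu$. We apply Lemma 3.1 to each factor in (4.1).

Outside $\Sigma$, the sections $s$ and $s'$ determine the same line in $\pi^\star F$. Abbreviate $b=\beta(\xi)$ and $c=c(\xi)$. By (3.3), Lemma 2.2(b) and (2.1),
$$\frac{\langle\Theta_F(\xi,\bar\xi)s,s\rangle}{|s|^2}=B\big(h_b,[c,\bar c]-[b,\bar b]\big)=\langle[h_b,c],c\rangle-2|b|^2=-2\big(|b|^2-|c|^2\big)-q .$$
With (3.4) and (3.5), Lemma 3.1 applied to $s'$ gives
$$0\le-\frac{2\,\tau(\rho)}{\mathrm{vol}(X)}-\int_Yq\,d\mu+2(r-k)-\ell.\tag{4.2}$$

Next regard $\sigma$ as a section of $S^k\Omega^1_X\otimes L$ on $X$, and pull it back to $Y$. By (3.1), the mean of $\Theta_{T_X}(\xi,\bar\xi)$ over a fiber of $\pi$ is $-\frac{n+1}n\,\mathrm{Id}$. The corresponding mean for $S^k\Omega^1_X$ is therefore $k\frac{n+1}n\,\mathrm{Id}$. Lemma 3.1 applied to this pull-back gives
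$$0\le k\,\frac{n+1}n+\ell.\tag{4.3}$$
The theorem is half the sum of (4.2) and (4.3). ∎

Since $r\le p$, we obtain $\tau(\rho)\le p\,\mathrm{vol}(X)$. Reversing the complex structure of $M$ changes the sign of $\tau$ and gives the lower bound.

**Remark 4.2.** If $M$ has tube type, then $U_2(b)=\mathfrak u_+$ for $b$ of rank $p$. By Lemma 2.2(a), $s_p$ then takes its values in a line, so $r=p$ forces $k=p$. Theorem 4.1 thus contains the bound
$$|\tau(\rho)|\le\max\Big(p-1,\ p\,\frac{n+1}{2n}\Big)\,\mathrm{vol}(X)$$
of [CM17, §5.1]. We shall not need it.

## 5. Maximal representations

From now on $n\ge2$. Reversing the complex structure of $M$ if necessary, we assume that $\tau(\rho)=p\,\mathrm{vol}(X)$.

### 5.1. Holomorphicity

**Proposition 5.1.** *Every $\rho$-equivariant harmonic map $f$ is holomorphic, and $\beta(\xi)$ has rank $p$ for generic $\xi$.*

*Proof.* Since $n\ge2$, Theorem 4.1 forces
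$$r=p,\qquad q=0\ \text{ on }Y\setminus\Sigma,\qquad k=0 .$$
As $k=0$, the factor $\sigma$ in (4.1) is a nonzero section of the line bundle $L$ on $X$. The zero set of $s'$ has dimension at most $2n-3$. By the fiber dimension theorem, for $x$ in a dense subset of $X$, the set $\Sigma\cap\mathbb PT_{X,x}$ has dimension at most $n-3$. For $n=2$ this means that it is empty.

Fix such a point $x$. A general line in $\mathbb PT_{X,x}\simeq\mathbb P^{n-1}$ misses $\Sigma$. Let $T\subset T_{X,x}$ be the corresponding plane. The restrictions of $\beta$ and $\gamma$ to $T$ satisfy the hypotheses of Proposition 2.3: (1) is (3.2), (2) holds because $\mathbb PT\cap\Sigma=\emptyset$, and (3) holds because $q=0$.

Hence $\gamma$ vanishes on $T$. These planes span $T_{X,x}$, so $\gamma$ vanishes at $x$. By density, $\gamma=0$ on $X$. ∎

### 5.2. Proof of the main result

*Every equivariant harmonic map $f$ is a totally geodesic embedding with $f^\star\omega_M=p\,\omega$.* By Proposition 5.1, $f$ is holomorphic. The Ahlfors–Schwarz lemma (see [Roy80]) says that a holomorphic map from the disc of curvature $-1$ to a Kähler manifold of holomorphic sectional curvature at most $-1/p$ multiplies square lengths by at most $p$. Applied to each complex geodesic, it gives $f^\star\omega_M\le p\,\omega$. Since $\tau(\rho)=p\,\mathrm{vol}(X)$, equality holds everywhere.

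So $f$ is an immersion, and the induced metric has holomorphic sectional curvature $-1/p$. By the Gauss equation, this curvature in the direction of a unit vector $\xi$ is that of $M$, which is at most $-1/p$, minus a positive multiple of $|\mathrm{II}(\xi,\xi)|^2$. Thus $\mathrm{II}(\xi,\xi)=0$ for all $\xi$. The second fundamental form of a holomorphic immersion is symmetric and complex bilinear, so $\mathrm{II}=0$.

Geodesics of $M$ are globally minimizing, so $f$ multiplies all distances by $\sqrt p$. It is therefore an embedding.

*Uniqueness.* Let $f$ and $f'$ be two $\rho$-equivariant harmonic maps. Both are totally geodesic, so $x\mapsto d(f(x),f'(x))$ is convex. This function is $\Gamma$-invariant, hence bounded, hence constant.

Choose $x$ and a $(1,0)$-vector $\xi$ at $x$ such that $b=df(\xi)$ has rank $p$. Take $f(x)$ as the base point of $M$. Let $y+\bar y\in\mathfrak u_{\mathbb R}$, with $y\in\mathfrak u_+$, be the vector whose exponential is $f'(x)$.

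The images under $f$ and $f'$ of a geodesic through $x$ are geodesics at bounded distance from each other. By the flat strip theorem [BH99, II.2.13], their convex hull is a flat strip, possibly reduced to a line. Two vectors of $\mathfrak u_{\mathbb R}$ tangent to such a strip commute. So $y+\bar y$ commutes with the image of $df_x$, and hence with $b$. This gives $[b,\bar y]=0$, and $y=0$ by Lemma 2.1(c). The constant distance is zero, so $f=f'$.

*Existence.* Corlette's theorem [Cor88] provides an equivariant harmonic map when the representation is *reductive*, meaning that the Zariski closure of its image is reductive. Maximal representations are known to be reductive [BIW09]. We deduce this here from uniqueness, using the usual deformation to a Levi factor. The tool is the theorem of Borel and Tits [BT71]: a subgroup of a real reductive group whose Zariski closure is not reductive lies in a proper parabolic subgroup.

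Let $P$ be minimal among the parabolic subgroups of $G_{\mathbb R}$ that contain $\rho(\Gamma)$, the whole group being allowed. Let $\rho_0$ be the projection of $\rho$ to a Levi factor of $P$. By minimality, $\rho_0(\Gamma)$ lies in no proper parabolic subgroup of this factor. So $\rho_0$ is reductive and has an equivariant harmonic map $f_0$.

Suppose that $P\ne G_{\mathbb R}$. The center of the Levi factor then contains a nontrivial one-parameter group of transvections $a_t$ that contracts the unipotent radical of $P$. Hence $a_t\,\rho\,a_t^{-1}\to\rho_0$ as $t\to+\infty$. It follows that $\tau(\rho_0)=\tau(\rho)$, so $\rho_0$ is maximal.

The map $a_1\circ f_0$ is also harmonic and $\rho_0$-equivariant. By uniqueness it equals $f_0$. This is impossible, because a nontrivial transvection fixes no point of $M$. Therefore $P=G_{\mathbb R}$ and $\rho=\rho_0$, so $f_0$ is the required map. This completes the proof of Theorem A. ∎
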